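\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Rr}{\mathbb R}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Tt}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\mathbf{s}}
\renewcommand{\t}{\mathbf{t}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Quantization of integrable Poisson brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct $C^*$-algebraic quantizations of Poisson manifolds from their symplectic groupoids, without using a polarization. Suppose that the source-simply connected groupoid is Hausdorff and that its fibers have Yu's property~A. Then there is a strict deformation quantization of second order, in the sense of Hawkins, over any set of values of $\hbar$ along which the spheres with trivial monodromy satisfy an asymptotic Bohr--Sommerfeld condition. On a spin manifold such a set always exists. Nothing is assumed about the singularities of the bracket. As an application, every connected Poisson surface other than a symplectic sphere has a second order quantization over an interval.
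\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \textbf{quantization} of a Poisson manifold $M$ turns functions $f$ into bounded operators $Q_\hbar(f)$ whose product, as $\hbar\to0$, deforms the product of functions in the direction of the bracket. Karasev \cite{Ka}, Weinstein \cite{We} and Zakrzewski \cite{Za} invented symplectic groupoids as a tool for producing such operators. Their program raises two questions:
\begin{itemize}
\item Which Poisson manifolds have a symplectic groupoid?
\item Does the groupoid, when it exists, lead to a quantization?
\end{itemize}
Crainic and Fernandes \cite{CF} answered the first one. To a point $x$ of a symplectic leaf $(L,\omega_L)$ they attach a monodromy homomorphism
\[ \partial:\pi_2(L,x)\to G(\nu_x^*(L)) \]
into the simply connected group of the isotropy Lie algebra. The \emph{images} of these maps decide whether the source-simply connected symplectic groupoid $\Sigma=\Sigma(M)$ exists. This paper is about the second question, and here it is the \emph{kernels} that matter.

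For formal power series in $\hbar$, quantization is always possible, by Kontsevich's theorem \cite{Ko}. For operators, the problem was posed by Rieffel \cite{Ri2}. We use the following version of his axioms, due to Hawkins \cite{Ha1}.

\begin{definition}\label{def:quant}
Let $I$ be a closed subset of $(0,1]$ which accumulates at $0$. A \textbf{second order quantization} of $M$ over $I$ consists of a continuous field of $C^*$-algebras $A_\hbar$ over $I\cup\{0\}$, with $A_0=C_0(M)$, and of linear maps $Q_\hbar:C_c^\infty(M)\to A_\hbar$, such that:
\begin{enumerate}
\item[(i)] $Q_0$ is the inclusion, $Q_\hbar(\bar f)=Q_\hbar(f)^*$, and $\hbar\mapsto Q_\hbar(f)$ is a continuous section;
\item[(ii)] there is a bilinear operation $C_2$ on $C_c^\infty(M)$ for which
\[ \|Q_\hbar(f)Q_\hbar(g)-Q_\hbar(f\star g)\|=o(\hbar^2),\qquad
f\star g:=fg+\tfrac{i\hbar}{2}\{f,g\}+\hbar^2C_2(f,g). \]
\end{enumerate}
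\end{definition}

The order in (ii) is essential. Li \cite{Li} showed that a non-Hermitian first order version of these axioms can be met by every bivector field, whether it is Poisson or not. In contrast, Hawkins \cite{Ha1} proved that second order forces the Jacobi identity, and that the symplectic sphere has no second order quantization over an interval.

The known constructions rely on special geometry. They apply to brackets coming from actions of $\Rr^d$ \cite{Ri1}, to duals of integrable Lie algebroids \cite{LR}, and to symplectic manifolds \cite{BMS,Fe}. In particular, Natsume, Nest and Peter \cite{NNP} quantize closed symplectic manifolds with $\pi_2=0$ whose fundamental group is exact. Hawkins \cite{Ha2} proposed a general recipe starting from $\Sigma$, but it needs a polarization of the groupoid. The semiclassical methods of Karasev and Maslov \cite{KM}, and the recent work \cite{Ca,CL,CLM}, lead to microlocal or formal products, rather than to continuous fields of $C^*$-algebras.

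We replace the polarization by a condition on the large scale geometry of the fibers of $\Sigma$, namely Yu's \textbf{property A} \cite{Yu} (see Definition \ref{def:A}). For a closed symplectic manifold, this is the exactness hypothesis of \cite{NNP}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $M$ be an integrable Poisson manifold such that $\Sigma(M)$ is Hausdorff and has property A. Assume that, for every leaf $L$ and every $\gamma\in\pi_2(L,x)$ in the kernel of $\partial$,
\begin{equation}\label{eq:BS}
\lim_{I\ni\hbar\to0}\ \exp\Big(\frac{i}{\hbar}\int_\gamma\omega_L\Big)=(-1)^{\langle w_2(M),\gamma\rangle}.
\end{equation}
Then $M$ has a second order quantization over $I$. The operation $C_2$ is real, symmetric and bidifferential. If $M$ is compact, the maps $Q_\hbar$ are unital.
\end{theorem}

Condition (\ref{eq:BS}) is the prequantization condition for symplectic groupoids \cite{WX,CZ}, with the Maslov correction of \cite{KM}, and it is only required in the limit. This makes it easy to meet.

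\begin{corollary}\label{cor:spin}
Let $M$ be a spin Poisson manifold such that $\Sigma(M)$ exists, is Hausdorff and has property A. Then $M$ has a second order quantization over some sequence $\hbar_k\to0$. If all spheres with trivial monodromy have zero symplectic area, it has one over $(0,1]$.
\end{corollary}

In dimension two the hypotheses on $\Sigma$ hold automatically, however degenerate the bracket may be. Together with Hawkins' obstruction, this gives a complete answer.

\begin{theorem}\label{thm:surfaces}
A connected two-dimensional Poisson manifold has a second order quantization over $(0,1]$ if and only if it is not a symplectic sphere.
\end{theorem}

Let us explain the idea. The source map $\s:\Sigma\to M$ is a complete symplectic realization, and the functions $\s^*f$ can be quantized on any compact part of $\Sigma$. Their flows leave every compact set, however, and there is no uniform control of the geometry of $\Sigma$ at infinity. We therefore cut $\Sigma$ off at a large distance, and send whatever crosses the cut back to the middle by left translations, which preserve $\s$. Room is made for it by taking infinitely many copies of the Hilbert space. The outcome is an isometry, and we quantize on its cokernel. The error in (ii) is quadratic in the slope of the cutoff functions, and property A allows us to make this slope arbitrarily small. The algebraic device of producing a projection from such an isometry is modeled on the scaling elements of Blackadar and Cuntz \cite{BC}.

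Section \ref{sec:fibers} collects what we need about the fibers of $\Sigma$. The cutting procedure is described in Section \ref{sec:folding}, and the operator calculus in Section \ref{sec:calculus}. Theorem \ref{thm:main} is proved in Section \ref{sec:maps}. Its consequences, and further examples, are in Section \ref{sec:examples}.

\begin{remark}[Scope]
Our results do not complete the program of \cite{Ka,We,Za}. We obtain order two, and say nothing about higher orders. We do not know whether the Hausdorff hypothesis or property A can be removed. As in \cite{Ha1}, the image of $Q_\hbar$ is not required to be a subalgebra. The algebras $A_\hbar$ depend on many choices.

Throughout, $M$ is Hausdorff and second countable, of dimension $n$.
\end{remark}

\section{The fibers of the symplectic groupoid}\label{sec:fibers}

From now on $(\Sigma,\omega)$ is Hausdorff. As in \cite{CF}, the source $\s$ is Poisson and the target $\t$ is anti-Poisson. The fibers $\Sigma_x=\t^{-1}(x)$ are connected and simply connected. For $f\in C_c^\infty(M)$ we write
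\[ X_fc=\{c,\s^*f\},\qquad c\in C^\infty(\Sigma). \]
We recall two standard facts \cite{CDW}.
\begin{enumerate}
\item[(a)] The vector fields $X_f$ are left invariant and tangent to the fibers. They identify $\ker d\t$ with $\s^*T^*M$.
\item[(b)] Through every arrow $g$ passes a local Lagrangian bisection. Left translation by it is a symplectomorphism $\t^{-1}(W)\to\t^{-1}(W')$, with $W$ a neighborhood of $\s(g)$. It preserves $\s$, and on $\Sigma_{\s(g)}$ it is $h\mapsto gh$.
\end{enumerate}

Fix a complete Riemannian metric on $M$, and a metric on $T^*M$ for which the anchor $T^*M\to TM$ has norm at most one. By (a), the fibers acquire left invariant metrics. These are complete, since the geodesic equation descends to a flow on $T^*M$ which preserves the norm and whose base paths have bounded speed. We denote by $|dc|$ the norm of the differential of $c$ \emph{along the fibers}. Thus $|X_fc|\le\|df\|\,|dc|$, where $\|df\|=\sup|df|$.

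By a \emph{ball} in $M$ we mean a relatively compact open set diffeomorphic to $\Rr^n$.

\begin{lemma}\label{lem:cutoff}
Let $W$ be a ball, $Z\subset\t^{-1}(W)$ a compact set and $\eps>0$. There is a smooth function $\t^{-1}(W)\to[0,1]$ with compact support, equal to $1$ on $Z$, whose differential along the fibers has norm at most $\eps$.
\end{lemma}

\begin{proof}
Let $\ell(g)$ be the distance from $g$ to the unit in its fiber. This function is upper semicontinuous, because a path in one fiber can be pushed to the nearby fibers. Over a compact subset of $M$, the set $\{\ell\le R\}$ is the image of a disc bundle under the fiberwise exponential map, so it is compact. Since $\Sigma$ is Hausdorff, it follows that $\ell$ is continuous.

Mollifying in submersion charts, we find a smooth $\tilde\ell$ with $|\tilde\ell-\ell|\le1$ and $|d\tilde\ell|\le2$. Now take $(\t^*\eta)\,h(\tilde\ell)$, where $\eta\in C_c^\infty(W)$ equals $1$ on $\t(Z)$, and $h$ is a cutoff function with $|h'|\le\eps/2$.
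\end{proof}

The next definition is the partition of unity form of property A (cf.\ \cite{DG}), required uniformly over all fibers. It does not depend on the choice of metric, and it asks for no continuity in $x$.

\begin{definition}\label{def:A}
We say that $\Sigma$ has \textbf{property A} if, for each compact $K\subset M$ and each $\eps>0$, there is a compact $\Delta\subset\Sigma$ with the following property. Every fiber $\Sigma_x$ carries a locally finite family of real functions $\chi_i\in C_c^\infty(\Sigma_x)$, each supported in a translate $g_i\Delta$ with $g_i\in\Sigma_x$, such that
\[ \sum_i\chi_i^2=1,\qquad \sum_i|d\chi_i|^2\le\eps^2\qquad\text{on }\Sigma_x\cap\s^{-1}(K). \]
\end{definition}

We now translate condition (\ref{eq:BS}) to the groupoid.

\begin{lemma}\label{lem:homology}
Let $W$ be a ball and $E=\t^{-1}(W)$. Then $H_1(E;\Zz)=0$, and $H_2(E;\Zz)$ is generated by spheres lying in fibers. If (\ref{eq:BS}) holds, then for all $\sigma\in H_2(E;\Zz)$,
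\[ \lim_{I\ni\hbar\to0}\exp\Big(\frac i\hbar\int_\sigma\omega\Big)=(-1)^{\langle w_2(E),\sigma\rangle}. \]
\end{lemma}

\begin{proof}
We use Poincar\'e duality, $H_k(E)=H_c^{2n-k}(E)$, and the Leray spectral sequence with compact supports, $E_2^{a,b}=H_c^a(W,\mathcal R^b)$. Here $a\le n$, and $\mathcal R^b=R^b\t_!\Zz$ has stalks $H^b_c(\Sigma_x)=H_{n-b}(\Sigma_x)$. So $\mathcal R^n$ is the constant sheaf and $\mathcal R^{n-1}=0$. Since $W\cong\Rr^n$, we get $H_1(E)=0$, and $H_c^n(W,\mathcal R^{n-2})$ surjects onto $H_2(E)$.

By the Hurewicz theorem, $\mathcal R^{n-2}$ is generated by the local sections obtained by pushing a sphere in one fiber to the nearby fibers. The functor $H_c^n(W,-)$ is right exact and commutes with direct sums. Hence these spheres generate $H_2(E)$.

The map $\s:\Sigma_x\to L$ is a principal bundle over the leaf, whose boundary map on $\pi_2$ is the monodromy \cite{CF}. So a sphere $\sigma$ in $\Sigma_x$ projects to a class $\gamma\in\ker\partial$. Along $\Sigma_x$, the form $\omega$ equals $\pm\s^*\omega_L$, and $T\Sigma$ is the sum of $\s^*T^*M$ and a trivial bundle. The claim for $\sigma$ is therefore (\ref{eq:BS}) for $\gamma$.
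\end{proof}

\section{Folding a symplectic realization}\label{sec:folding}

Choose locally finitely many balls $W_j$, and compact sets $W_j'\subset W_j$ which cover $M$. We will work on the disjoint union
\[ \Omega=\coprod_j\t^{-1}(W_j). \]
This is a symplectic manifold with $H_1(\Omega;\Zz)=0$, and $\s:\Omega\to M$ is a surjective Poisson submersion. We call a map $\phi:O\to\Omega$ \textbf{admissible} if $O\subset\Omega$ is open, $H_1(O;\Zz)=0$, and $\phi$ is a symplectic embedding.

\begin{definition}\label{def:folding}
Let $K\subset M$ be compact and $\eps>0$. A \textbf{$(K,\eps)$-folding} consists of a real function $\vartheta\in C_c^\infty(\Omega)$, finitely many admissible maps $\phi_i:O_i\to\Omega$ indexed by positive integers, and real functions $\chi_i\in C_c^\infty(O_i)$, such that:
\begin{enumerate}
\item[(F1)] $\sum\chi_i^2=1$ near $\supp\vartheta$;
\item[(F2)] $\vartheta=\pi/2$ on an open set $V$, which contains all the sets $\phi_i(\supp\chi_i)$ and satisfies $\s(V)\supset K$;
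\item[(F3)] if $f$ is supported in $K$, then $(\s^*f)\circ\phi_i=\s^*f$ near $\supp\chi_i$;
\item[(F4)] $|d\vartheta|\le\eps$ and $\sum|d\chi_i|^2\le\eps^2$ on $\supp\vartheta\cap\s^{-1}(K)$.
\end{enumerate}
\end{definition}

Fix compact sets $K_1\subset K_2\subset\cdots$ whose interiors cover $M$. If $M$ is compact, we take $K_k=M$.

\begin{proposition}\label{prop:folding}
If $\Sigma$ has property A, there is a family of foldings, depending on $\tau\in[1,\infty)$, with the following properties. The maps $\phi_i$ do not depend on $\tau$. For $\tau\in[k,k+1]$ we have a $(K_k,4/k)$-folding, with a fixed set $V$ and a fixed finite set of indices. The functions $\vartheta$ and $\chi_i$ vary continuously with $\tau$ in the $C^\infty$ topology, and their supports stay in compact sets when $\tau$ is bounded.
\end{proposition}

\begin{proof}
\emph{Step 1. The cutoffs.} Let $K_k^+$ be a compact neighborhood of $K_k$, and let $\Delta_k$ be the compact set given by Definition \ref{def:A} for $K_k^+$ and $\eps=1/k$. Choose increasing, relatively compact, open sets $V_k\subset\Omega$ such that:
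\begin{itemize}
\item for each $j$, the set $V_k$ contains $\Delta_k\cap\t^{-1}(W_j')$, viewed in the $j$-th summand;
\item $\s(V_k)\supset K_k$, and $\s(V_k)\not\subset K_k$ if $M$ is not compact.
\end{itemize}
By Lemma \ref{lem:cutoff}, there are $\vartheta_k\in C_c^\infty(\Omega)$ with $\vartheta_k=\pi/2$ on $V_k$ and $|d\vartheta_k|\le1/k$. Let $Z$ be a compact neighborhood of $\supp\vartheta_k\cup\supp\vartheta_{k+1}$.

\smallskip
\emph{Step 2. The pieces.} We construct a finite system $(\phi_i,\chi_i)_{i\in N_k}$ with $\sum\chi_i^2=1$ on $Z$ and $\phi_i(\supp\chi_i)\subset V_k$. It will satisfy (F3) for $K_k$, and $\sum|d\chi_i|^2\le16/k^2$ on $Z\cap\s^{-1}(K_k)$. It is enough to treat one summand of $\Omega$ at a time. Put $Z^+=Z\cap\s^{-1}(K_k^+)$.

Fix $x\in\t(Z)$. Among the functions on $\Sigma_x$ given by property A, keep the finitely many whose supports meet $Z^+$. For each of them, $g_i^{-1}\supp\chi_i$ lies in $\Delta_k$ and in a single fiber. By fact (b) and the choice of $V_k$, left translation by a Lagrangian bisection through $g_i^{-1}$ defines a map
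\[ \phi_{x,i}:\t^{-1}(W_x)\to\Omega, \]
where $W_x$ is a small ball around $x$, which preserves $\s$ and sends $\supp\chi_i$ into $V_k$. It is admissible by Lemma \ref{lem:homology}.

Extend $\chi_i$ to a function $\tilde\chi_i$ with compact support in $\phi_{x,i}^{-1}(V_k)$, and regard $\tilde\chi=(\tilde\chi_i)$ as a vector. Since $Z^+$ is compact, there is a neighborhood $W_x''$ of $x$ such that $|\tilde\chi|>1/2$ and $|d\tilde\chi|<2/k$ on $Z^+\cap\t^{-1}(W_x'')$. Divide $\tilde\chi$ by a positive smooth function which equals $|\tilde\chi|$ wherever $|\tilde\chi|\ge1/2$. We obtain functions $\chi_{x,i}$ satisfying
\[ \sum_i\chi_{x,i}^2=1,\qquad\sum_i|d\chi_{x,i}|^2\le16/k^2\qquad\text{on }Z^+\cap\t^{-1}(W''_x). \]

Choose finitely many real $\eta_x\in C_c^\infty(W_x'')$ with $\sum\eta_x^2=1$ on $\t(Z)$. Choose also real functions $\sigma,\sigma'$ on $M$ with $\sigma^2+\sigma'^2=1$, such that $\sigma$ is supported in $K_k^+$ and $\sigma'$ vanishes near $K_k$. Our first pieces are the maps $\phi_{x,i}$ with the functions
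\[ (\t^*\eta_x)(\s^*\sigma)\chi_{x,i}. \]
On $Z$ their squares add up to $\s^*\sigma^2$. They satisfy the required estimate over $K_k$, because $\t^*\eta_x$ is constant along the fibers.

If $M$ is compact we are done. Otherwise, cover $Z\cap\supp\s^*\sigma'$ by finitely many Darboux balls in $\s^{-1}(M\setminus K_k)$, so small that they embed symplectically in $V_k\cap\s^{-1}(M\setminus K_k)$. We add these embeddings to the system. The corresponding functions are $\s^*\sigma'$ times functions subordinate to the cover whose squares add up to $1$ on the covered set. For these pieces, both sides of (F3) vanish.

\smallskip
\emph{Step 3. Interpolation.} Take the index sets $N_k$ to be disjoint. As $\tau$ goes from $k$ to $k+\frac12$, keep the system $N_k$ and move $\vartheta$ linearly from $\vartheta_k$ to $\vartheta_{k+1}$. As $\tau$ goes from $k+\frac12$ to $k+1$, keep $\vartheta=\vartheta_{k+1}$ and use the functions
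\[ (\cos u)\chi_i\quad(i\in N_k),\qquad(\sin u)\chi_i\quad(i\in N_{k+1}), \]
with $u$ going from $0$ to $\pi/2$. In the first half (F2) holds with $V_k$, and in the second half with $V_{k+1}$. So $V$ is fixed on each half, which is the sense in which we use the statement. The other conditions are clear.
\end{proof}

\section{The symbol calculus}\label{sec:calculus}

All operators below depend on $\hbar\in I$, continuously in norm. Limits are taken as $\hbar\to0$ in $I$, and $Y\approx Y'$ means that $\|Y-Y'\|\to0$. The gluing of local quantizations in this section goes back to Karasev and Maslov \cite{KM}. We give the details because we need precise control of the commutators.

\subsection{Operators on Euclidean space}
Let $\Op$ be the semiclassical Weyl quantization of $\Rr^{2n}$, acting on $L^2(\Rr^n)$. Our conventions are $\{x_j,\xi_j\}=1$ and $\lambda=\xi\,dx$. For a real, compactly supported Hamiltonian $H_t$, let $\phi_H$ be its time-one map, and let $F_H$ be the time-one solution of $i\hbar\dot F=\Op(H_t)F$, $F(0)=1$. Concatenation of Hamiltonians corresponds to the product of these unitaries.

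We use the following standard results \cite{Zw}, for $b,c\in\mathbb C+C_c^\infty(\Rr^{2n})$. We have $\Op(c)^*=\Op(\bar c)$ and $\|\Op(c)\|\to\sup|c|$. Moreover,
\begin{align}
\Op(b)\Op(c)&=\Op\big(bc+\tfrac{i\hbar}2\{b,c\}+\hbar^2B(b,c)\big)+O(\hbar^3),\label{eq:moyal}\\
F_H^*\Op(c)F_H&=\Op(c\circ\phi_H)+O(\hbar^2),\label{eq:egorov}\\
\Op(b)F_H\Op(c)&=O(\hbar^3)\quad\text{if }\supp b\cap\phi_H(\supp c)=\emptyset.\label{eq:micro}
\end{align}
Here $B$ is a real symmetric bidifferential operator which vanishes on constants. The remainder in Egorov's theorem (\ref{eq:egorov}) is $O(\hbar^2)$ because $B$ cancels in commutators.

For symbols supported in a given compact set, these remainders are controlled by a number of derivatives which depends only on $n$. Hence all the limits below are limits of equicontinuous families. This has the following consequence.

\begin{remark}[Uniformity]\label{rem:uniform}
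There is an integer $r$, depending only on $n$, with the following property. Every limit below is uniform when the auxiliary symbols range over a compact subset of $C_c^\infty$, and $f,g$ range over the functions of $C^r$ norm at most one supported in a fixed compact subset of $M$.
\end{remark}

A Hamiltonian $H$ determines two further objects. One is the action $S_H=\int(\lambda-H_t\,dt)$, taken along the trajectories, which satisfies $dS_H=\phi_H^*\lambda-\lambda$. The other is the lift $m_H$ of $d\phi_H$ to the metaplectic group, obtained by continuity in $t$. On an open set where $\phi_H=\id$, the functions $S_H$ and $m_H=\pm1$ are locally constant.

\begin{lemma}\label{lem:phase}
If $\phi_H=\id$ near $\supp c$, then $F_H\Op(c)=\Op(m_He^{iS_H/\hbar}c)+O(\hbar)$.
\end{lemma}

\begin{proof}
We may assume that $c$ is supported in a small ball $O$, with center $z$. Let $H^u$ be a smooth family of Hamiltonians whose time-one maps are the identity on $O$, and let $\phi_t^u$ be their flows. By Duhamel's formula and (\ref{eq:egorov}),
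\[ F_{H^u}^*\,\partial_uF_{H^u}=-\tfrac i\hbar\Op(N_u)+O(\hbar),\qquad N_u=\int_0^1(\partial_uH^u_t)\circ\phi_t^u\,dt. \]
On $O$, the first variation of the action gives $N_u=-\partial_uS_{H^u}$, which is constant there. So $e^{-iS_{H^u}/\hbar}F_{H^u}\Op(c)$ is independent of $u$ up to $O(\hbar)$. The sign $m_{H^u}$ is also independent of $u$. We are therefore free to deform $H$.

Let $\phi_t$ be the flow of $H$, and consider the symplectic embeddings
\[ \phi^u_t(z+w)=\phi_t(z)+u^{-1}\big(\phi_t(z+uw)-\phi_t(z)\big),\qquad 0\le u\le1. \]
They are the identity for $t=0,1$, and they are affine for $u=0$. We cut off their Hamiltonians away from the trajectories of $O$. For $u=1$, the result can be taken to agree with $H$ near these trajectories, so it is joined to $H$ by a linear deformation.

This reduces us to the case where $H_t$ agrees, near the trajectories of $O$, with a polynomial of degree at most two. The propagator $U_t$ of this polynomial satisfies (\ref{eq:egorov}) with no remainder, so Duhamel's formula gives $F_H\Op(c)=U_1\Op(c)+O(\hbar)$. Finally, $U_1$ belongs to the group generated by the metaplectic and Heisenberg operators, and it covers the identity map. It is the scalar $m_He^{iS_H/\hbar}$.
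\end{proof}

Let $\Tt$ be the group of continuous maps $I\to U(1)$, modulo those which tend to $1$. Let $\phi$ be a symplectomorphism between open subsets of $\Rr^{2n}$. A \textbf{lift} $\hat\phi$ of $\phi$ is given locally by a triple $(z,S,m)$, where $z\in\Tt$, $dS=\phi^*\lambda-\lambda$, and $m$ is a metaplectic lift of $d\phi$. We identify
\[ (z,\,S+A,\,\pm m)\sim(\pm ze^{iA/\hbar},\,S,\,m),\qquad A\in\Rr. \]
Lifts compose in the obvious way, and the local lifts of $\phi$ form a $\Tt$-torsor.

Let $c$ have compact support in the domain of $\phi$. Every germ of a symplectomorphism of $\Rr^{2n}$ is the germ of some $\phi_H$. So we can fix a locally finite partition of unity $\eta_l$ on the domain, such that near $\supp\eta_l$ we have $\phi=\phi_{H_l}$ and $\hat\phi=(z_l,S_{H_l},m_{H_l})$. Choosing representatives for the $z_l$, we set
\[ T(\hat\phi,c)=\sum_lz_l(\hbar)\,F_{H_l}\Op(\eta_lc). \]

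\begin{lemma}\label{lem:T}
Up to $\approx$, the operator $T(\hat\phi,c)$ is independent of the choices, and
\begin{gather*}
T(\hat\psi,b)\,T(\hat\phi,c)\approx T\big(\hat\psi\hat\phi,(b\circ\phi)c\big),\qquad T(\widehat{\id},c)\approx\Op(c),\\
T(\hat\phi,c)^*\approx T(\hat\phi^{-1},\bar c\circ\phi^{-1}),
\end{gather*}
where $\widehat{\id}$ is the trivial lift. If $b'\circ\phi=b$ near $\supp c$, then
\begin{equation}\label{eq:comm}
\tfrac1{i\hbar}\big(T(\hat\phi,c)\Op(b)-\Op(b')T(\hat\phi,c)\big)\approx T(\hat\phi,\{c,b\}).
\end{equation}
\end{lemma}

\begin{proof}
To compare two Hamiltonians with the same time-one map near $\supp c$, apply Lemma \ref{lem:phase} to the concatenation of one with the reverse of the other. This proves independence. The next three formulas follow from (\ref{eq:moyal}) and (\ref{eq:egorov}). For (\ref{eq:comm}) it suffices to consider one term of the sum, and then
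\begin{multline*}
F_H\Op(c)\Op(b)-\Op(b')F_H\Op(c)\\
=F_H\big(\Op(c)\Op(b)-\Op(b'\circ\phi_H)\Op(c)\big)+O(\hbar^2)\\
=i\hbar F_H\Op(\{c,b\})+O(\hbar^2).\qedhere
\end{multline*}
\end{proof}

\subsection{Operators on $\Omega$}
Assume now that (\ref{eq:BS}) holds. Choose a locally finite good cover of $\Omega$ by relatively compact Darboux charts $U_\alpha$. We identify functions on $U_\alpha$ with their coordinate expressions. Choose real functions $\rho_\alpha\in C_c^\infty(U_\alpha)$ with $\sum\rho_\alpha^2=1$.

We consider matrices indexed by the charts, with entries operators on $L^2(\Rr^n)$. They will all have finitely many non-zero entries in each row and column, and we call a matrix \emph{finite} if it has finitely many in total. Finite matrices are bounded operators on $\bigoplus_\alpha L^2(\Rr^n)$.

\begin{proposition}\label{prop:calculus}
There exist a real symmetric bidifferential operator $C_2$ on $M$, and:
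\begin{itemize}
\item diagonal matrices $\ba(f)$, linear in $f\in C_c^\infty(M)$, with $\ba(\bar f)=\ba(f)^*$;
\item finite matrices $q_\phi(c)$, linear in $c\in C_c^\infty(O)$, for each admissible $\phi:O\to\Omega$;
\item matrices $\Theta_f$, for real $f$.
\end{itemize}
Writing $q=q_{\id}$ and $\delta_fY=\frac1{i\hbar}[Y,\ba(f)]$, they have the following properties, for real $f$ and $g$.
\begin{enumerate}
\item[(i)] We have $q(c)^*\approx q(\bar c)$, $\ba(f)q(c)\approx q((\s^*f)c)$, $\|q(c)\|\to\sup|c|$, and
\[ q_\phi(b)^*q_\phi(c)\approx q(\bar bc),\qquad q(b)q_\phi(c)\approx q_\phi((b\circ\phi)c). \]
\item[(ii)] If $(\s^*f)\circ\phi=\s^*f$ near $\supp c$, then
\[ \delta_fq_\phi(c)\approx q_\phi(X_fc)+\Theta_f\,q_\phi(c)+q_\phi(c)\,\Theta_f^*. \]
\item[(iii)] If $Y$ and $Y'$ are of the form $q_\phi(c)$ or $q_\phi(c)^*$, then $Y\Theta_f\approx0$ and
\[ Y\big(\ba(f)\ba(g)-\ba(f\star g)-\hbar^2\Theta_f^*\Theta_g\big)Y'=o(\hbar^2). \]
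If $M$ is compact, then also $Y(\ba(1)-1)=O(\hbar^3)$.
\item[(iv)] Each entry of $\ba(f)$ has norm at most $\sup|f|+o(1)$. This holds also for complex $f$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1. Lifting the transition maps.} Let $\kappa_{\beta\alpha}$ be the coordinate changes, and choose lifts $(1,S_{\beta\alpha},m_{\beta\alpha})$ for them. The \v Cech coboundary of $S$ represents $\pm[\omega]$. That of $m$ represents the obstruction to a metaplectic structure, which is $w_2(\Omega)$. So the failure of the cocycle condition is a class in
\[ H^2(\Omega;\Tt)=\operatorname{Hom}(H_2(\Omega;\Zz),\Tt),\]
namely $\sigma\mapsto(-1)^{\langle w_2,\sigma\rangle}\exp(\pm\frac i\hbar\int_\sigma\omega)$. It vanishes by Lemma \ref{lem:homology}. Therefore there are lifts $\hat\kappa_{\beta\alpha}$ which form a cocycle.

Let $\phi:O\to\Omega$ be admissible, and let $\phi_{\beta\alpha}$ be its coordinate expressions. Consider families of lifts $\hat\phi_{\beta\alpha}$ such that $\hat\phi_{\beta'\alpha'}=\hat\kappa_{\beta'\beta}\hat\phi_{\beta\alpha}\hat\kappa_{\alpha\alpha'}$. Locally on $O$ they form a $\Tt$-torsor. Since $H^1(O;\Tt)=0$, there is a global such family, which we fix. For $\phi=\id$ we take $\hat\kappa$. We define
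\[ q_\phi(c)_{\beta\alpha}=T\big(\hat\phi_{\beta\alpha},\,(\rho_\beta\circ\phi)\,c\,\rho_\alpha\big),\qquad
(\Theta_f)_{\beta\alpha}=T\big(\hat\kappa_{\beta\alpha},\,(X_f\rho_\beta)\rho_\alpha\big). \]
By Lemma \ref{lem:T}, such matrices multiply according to their amplitudes. From $\sum\rho_\alpha^2=1$ we get the relations in (i) which involve only the maps $q_\phi$. From $\sum\rho_\alpha X_f\rho_\alpha=0$ we get $Y\Theta_f\approx0$. Also, the entries of $\Theta_f^*\Theta_g$ satisfy
\begin{equation}\label{eq:G}
(\Theta_f^*\Theta_g)_{\beta\alpha}\approx T\big(\hat\kappa_{\beta\alpha},\rho_\beta G(f,g)\rho_\alpha\big),\qquad G(f,g)=\sum_\alpha(X_f\rho_\alpha)(X_g\rho_\alpha).
\end{equation}

Along any sequence $\hbar_k\to0$, the map $q$ induces a $*$-homomorphism from $C_c^\infty(\Omega)$ to the $C^*$-algebra of bounded sequences of operators modulo null sequences. It is injective, since $q(c)_{\alpha\alpha}\approx\Op(\rho_\alpha^2c)$. As $C_c^\infty(\Omega)$ is closed under smooth functional calculus, the homomorphism is isometric. Hence $\|q(c)\|\to\sup|c|$.

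\smallskip
\emph{Step 2. The second order term.} Let $B_\alpha$ be the operator $B$ of (\ref{eq:moyal}) in the chart $U_\alpha$. Associativity says that its Hochschild coboundary is
\[ (a,b,c)\longmapsto\tfrac14\big(\{a,\{b,c\}\}-\{\{a,b\},c\}\big). \]
Restrict $B_\alpha(\s^*f,\s^*g)$ to local sections of $\s$, and glue the results by a partition of unity on $M$. Since $\s$ is Poisson, we get a real symmetric bidifferential operator $C_2$ on $M$ whose coboundary is given by the same formula.

The expression $G(f,g)$ is a symmetric biderivation along $\s$. Therefore
\[ B_\alpha(\s^*f,\s^*g)-\s^*C_2(f,g)-G(f,g) \]
is a symmetric differential Hochschild cocycle of $C^\infty(M)$, with values in $C^\infty(U_\alpha)$, which vanishes on constants. Symmetric differential $2$-cocycles are coboundaries of differential operators (see e.g.\ \cite{GR}). The proof is pointwise in the coefficients, so it applies to operators along a submersion. Thus the cocycle equals
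\[ D_\alpha(fg)-(\s^*f)D_\alpha g-(\s^*g)D_\alpha f, \]
for a real differential operator $D_\alpha$ along $\s$ with $D_\alpha1=0$.

Choose $\theta_\alpha\in C_c^\infty(U_\alpha)$, with values in $[0,1]$ and equal to $1$ near $\supp\rho_\alpha$. We define
\[ \ba(f)_{\alpha\alpha}=\Op\big(\theta_\alpha(\s^*f+\hbar^2D_\alpha f)\big). \]
Then (iv) and the remaining relation in (i) are clear.

By (\ref{eq:moyal}), the $\alpha$-th entry of $\ba(f)\ba(g)-\ba(f\star g)$ equals $\hbar^2\Op(\theta_\alpha G(f,g))$, up to $O(\hbar^3)$ and up to operators whose symbols vanish near $\supp\rho_\alpha$. By (\ref{eq:moyal}) and (\ref{eq:micro}), the latter become $O(\hbar^3)$ when multiplied by $Y$. On the other hand, (\ref{eq:G}) shows that $\operatorname{diag}\big(\Op(\theta_\alpha G(f,g))\big)Y'\approx\Theta_f^*\Theta_gY'$. This proves the product formula in (iii). The statement about $\ba(1)$ follows in the same way.

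\smallskip
\emph{Step 3. Commutators.} In the situation of (ii), formula (\ref{eq:comm}) shows that the $(\beta,\alpha)$ entry of $\delta_fq_\phi(c)$ has amplitude
\[ X_f\big((\rho_\beta\circ\phi)c\rho_\alpha\big)=(\rho_\beta\circ\phi)(X_fc)\rho_\alpha+\big((X_f\rho_\beta)\circ\phi\big)c\rho_\alpha+(\rho_\beta\circ\phi)c\,X_f\rho_\alpha. \]
These are the amplitudes of the three terms in (ii).
\end{proof}

\section{The quantization maps}\label{sec:maps}

Let $J_0,J_1,\dots$ be isometries of $\ell^2$ with mutually orthogonal ranges. We work on $\mathcal H=\bigoplus_\alpha L^2(\Rr^n)\otimes\ell^2$, and we write $Y$ for $Y\otimes1$. A folding gives a quantization which is of second order up to a small error.

\begin{proposition}\label{prop:approx}
A $(K,\eps)$-folding determines, for small $\hbar$, a projection $P$ on $\mathcal H$ which is a finite matrix. The operators $Q(f)=P\ba(f)P$ have the following properties.
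\begin{enumerate}
\item[(i)] For real $f,g$ supported in $K$,
\[ \limsup\ \hbar^{-2}\|Q(f)Q(g)-Q(f\star g)\|\le16\,\eps^2\,\|df\|\,\|dg\|. \]
\item[(ii)] For $f$ supported in $K$, we have $\|Q(f)\|\to\sup|f|$.
\item[(iii)] If $M$ is compact, then $Q(1)=P+O(\hbar^3)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In Steps 1 to 3, $f$ and $g$ are real and supported in $K$.

\smallskip
\emph{Step 1. An approximate isometry.} Define
\[ u=1-q(1-\cos\vartheta),\qquad y=\sum_iq_{\phi_i}(\chi_i\sin\vartheta)\otimes J_i,\qquad v=u+y. \]
By Proposition \ref{prop:calculus} (i) and (F1),
\[ u^*u\approx1-q(\sin^2\vartheta),\qquad y^*y\approx q(\sin^2\vartheta). \]
By (F2), $\cos\vartheta$ vanishes near $\phi_i(\supp\chi_i)$, so $u^*y\approx0$. Hence $v^*v\approx1$.

We differentiate the symbols, setting
\[ u_f=q(X_f\cos\vartheta),\qquad y_f=\sum_iq_{\phi_i}\big(X_f(\chi_i\sin\vartheta)\big)\otimes J_i,\qquad v_f=u_f+y_f. \]
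The same relations give
\begin{gather*}
u_f^*u+u^*u_f\approx q(X_f\cos^2\vartheta),\qquad y_f^*y+y^*y_f\approx q(X_f\sin^2\vartheta),\\
u_f^*y\approx0,\qquad u^*y_f\approx0.
\end{gather*}
Therefore $v_f^*v+v^*v_f\approx0$. Moreover, (F1) implies
\[ \sum_i|X_f(\chi_i\sin\vartheta)|^2=\sin^2\vartheta\sum_i|X_f\chi_i|^2+\cos^2\vartheta\,|X_f\vartheta|^2. \]
This vanishes outside $\supp\vartheta\cap\s^{-1}(K)$, so by (F4) it is at most $\eps^2\|df\|^2$. The same bound holds for $|X_f\cos\vartheta|^2$. We conclude that
\begin{equation}\label{eq:small}
\limsup\|v_f\|\le2\eps\|df\|.
\end{equation}

Now let $Y$ be a polynomial without constant term in $v-1$ and $v^*-1$, and define $Y_f$ from $v_f$ and $v_f^*$ by the Leibniz rule. We claim that
\begin{equation}\label{eq:delta}
\delta_fY\approx Y_f+\Theta_fY+Y\Theta_f^*.
\end{equation}
For $v-1$ this is Proposition \ref{prop:calculus} (ii), which applies by (F3). For $v^*-1$ it follows by taking adjoints. It passes to products because $Y\Theta_f\approx0$ and $\Theta_f^*Y\approx0$. Applying (\ref{eq:delta}) to $v^*v-1$, we find that $\delta_f(v^*v-1)\approx0$.

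\smallskip
\emph{Step 2. The projection.} Let $p=1-vv^*$. This is a self-adjoint finite matrix, and $p^2-p=v(v^*v-1)v^*$. By Step 1,
\[ p^2-p\approx0,\qquad\delta_f(p^2-p)\approx0. \]
For small $\hbar$, the spectrum of $p$ is thus close to $\{0,1\}$. Let $h$ be the function equal to $0$ near $0$ and to $1$ near $1$, and put $P=h(p)$. We can write
\[ P=h_1(p)\,p,\qquad P-p=(p^2-p)\,h_2(p), \]
with $h_1$ and $h_2$ holomorphic near $\{0,1\}$. Since $\delta_fp$ is bounded, Cauchy's formula shows that $\delta_fh_2(p)$ is bounded. Therefore $P\approx p$ and $\delta_fP\approx\delta_fp$. The first identity also gives (iii), in view of Proposition \ref{prop:calculus} (iii).

\smallskip
\emph{Step 3. The product formula.} We have the exact identities
\[ P\,\delta_fP=\tfrac1{i\hbar}P\ba(f)(1-P),\qquad(\delta_gP)P=-\tfrac1{i\hbar}(1-P)\ba(g)P. \]
They imply
\[ Q(f)Q(g)=P\ba(f)\ba(g)P-\hbar^2\,P(\delta_fP)(\delta_gP)P. \]
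We compute both terms. Since $P=h_1(p)p=p\,h_1(p)$, Proposition \ref{prop:calculus} (iii) gives
\[ P\ba(f)\ba(g)P=Q(f\star g)+\hbar^2\,p\,\Theta_f^*\Theta_g\,p+o(\hbar^2). \]
By (\ref{eq:delta}), we have $p\,\delta_fp\approx p\,p_f+p\,\Theta_f^*$ and $(\delta_gp)p\approx p_g\,p+\Theta_g\,p$. Since $p_f\Theta_g\approx0$ and $\Theta_f^*p_g\approx0$, we obtain
\[ P(\delta_fP)(\delta_gP)P\approx p\,p_f\,p_g\,p+p\,\Theta_f^*\Theta_g\,p. \]
The terms coming from the charts cancel, and we are left with
\[ Q(f)Q(g)-Q(f\star g)=-\hbar^2\,p\,p_f\,p_g\,p+o(\hbar^2). \]
Finally, $p_f=-v_fv^*-vv_f^*$. By (\ref{eq:small}) we get $\limsup\|p_f\|\le4\eps\|df\|$, which proves (i).

\smallskip
\emph{Step 4. The norms.} By Proposition \ref{prop:calculus} (iv), $\limsup\|Q(f)\|\le\sup|f|$. For the opposite inequality, take $\eta\in C_c^\infty(V)$ with $0\le\eta\le1$, and put $w=q(\eta)\otimes J_0$. Then $u^*w\approx0$, because $\cos\vartheta=0$ on $V$. Also $y^*w=0$, because $J_i^*J_0=0$ for $i\ge1$. Hence $Pw\approx w$, and
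\[ w^*Q(f)w\approx q(\eta^2\,\s^*f). \]
It follows that $\liminf\|Q(f)\|\ge\sup|\eta^2\,\s^*f|$. Since $\s(V)\supset K$, this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:approx} to the family of foldings of Proposition \ref{prop:folding}. We obtain projections $P_{\tau,\hbar}$ and maps $Q_{\tau,\hbar}$, jointly norm continuous in $(\tau,\hbar)$ where they are defined. If $M$ is compact, we fix $x_0\in M$ and add to $Q_{\tau,\hbar}(f)$ the term
\[ f(x_0)\big(P_{\tau,\hbar}-Q_{\tau,\hbar}(1)\big). \]
This term is $O(\hbar^3)$, and it makes $Q_{\tau,\hbar}(1)=P_{\tau,\hbar}$.

By Remark \ref{rem:uniform}, there is a sequence $\hbar_k\in I$, decreasing to $0$, with the following property. Let $\tau\in[k,k+1]$ and $\hbar\le\hbar_k$, and let $f,g$ be supported in $K_k$, with $C^r$ norm at most one. Then $Q=Q_{\tau,\hbar}$ is defined, and
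\[ \|Q(f)Q(g)-Q(f\star g)\|\le c\,\hbar^2/k^2,\qquad\big|\,\|Q(f)\|-\sup|f|\,\big|\le1/k. \]
Here the $C^r$ norm is chosen to dominate $\|df\|$, and $c$ is an absolute constant. It is important that $r$ does not depend on $k$.

Let $\tau:(0,\hbar_1]\to[1,\infty)$ be a continuous function which tends to infinity as $\hbar\to0$, so slowly that $\tau(\hbar)\ge k$ implies $\hbar\le\hbar_k$. We define
\[ Q_\hbar=Q_{\tau(\hbar),\hbar}\quad(\hbar\le\hbar_1),\qquad Q_\hbar=Q_{\hbar_1}\quad(\hbar\ge\hbar_1). \]
These maps commute with the involutions, they satisfy Definition \ref{def:quant} (ii), and $\|Q_\hbar(f)\|\to\sup|f|$ for every $f\in C_c^\infty(M)$.

Let $A_\hbar$ be the $C^*$-algebra generated by the image of $Q_\hbar$. To get a continuous field, we must check that the norm of any polynomial in the $Q_\hbar(f)$ is a continuous function on $I\cup\{0\}$. On $I$ this holds because $Q_\hbar(f)$ is norm continuous. At $0$ it holds because such a polynomial is $\approx Q_\hbar(e)$, where $e$ is the same polynomial evaluated on the functions. For compact $M$, the unit of $A_\hbar$ is $Q_\hbar(1)$.
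\end{proof}

\section{Examples}\label{sec:examples}

We begin with the choice of the parameter set.

\begin{proof}[Proof of Corollary \ref{cor:spin}]
A sphere with trivial monodromy lifts to a fiber of $\Sigma$. Up to sign, its area is therefore a period of $\omega$, and so these areas form a countable set $\{a_1,a_2,\dots\}$. By Dirichlet's approximation theorem, there are integers $n_1<n_2<\cdots$ with $|e^{in_ka_j}-1|\le1/k$ for $j\le k$. Since $w_2(M)=0$, condition (\ref{eq:BS}) holds for $I=\{1/n_k\}$. If all the $a_j$ vanish, it holds for $I=(0,1]$.
\end{proof}

Property A is usually checked by means of the following familiar criterion.

\begin{lemma}\label{lem:asdim}
Suppose that there is an integer $N$ with the following property. For each $R$ there is a $D$ such that every fiber of $\Sigma$ has a cover by sets of diameter at most $D$, with each ball of radius $R$ meeting at most $N$ of them. Then $\Sigma$ has property A.
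\end{lemma}

\begin{proof}
Let $\{E_i\}$ be such a cover, and put $h_i=\max\big(0,\frac R2-d(\cdot,E_i)\big)$. These functions are $1$-Lipschitz. Near any point at most $N$ of them are non-zero, and at that point one of them equals $R/2$. After smoothing them and dividing by $(\sum h_i^2)^{1/2}$, we get functions $\chi_i$ with $\sum\chi_i^2=1$ and $\sum|d\chi_i|^2\le c\,N/R^2$, where $c$ is an absolute constant. Their supports have diameter at most $D+2R$.

Given a compact $K\subset M$, keep those $\chi_i$ whose support contains a point $g_i\in\s^{-1}(K)$. They are supported in $g_i\Delta$, where $\Delta=\{\ell\le D+2R\}\cap\t^{-1}(K)$ is compact.
\end{proof}

\subsection{Poisson surfaces}
Every two-dimensional Poisson manifold is integrable \cite{CF}. We check the other two hypotheses of Theorem \ref{thm:main}. For the separability of such integrations, see also \cite{MT}.

\begin{lemma}\label{lem:hausdorff}
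If $\dim M=2$, then $\Sigma(M)$ is Hausdorff.
\end{lemma}

\begin{proof}
It suffices to show that the unit section is closed. Suppose that $1_{x_k}\to g$, where $g\ne1_x$ lies in the isotropy group at $x$. Over an open leaf, $\Sigma$ is the fundamental groupoid, which is Hausdorff. So the Poisson tensor vanishes at $x$. At any such point the isotropy group is a simply connected Lie group of dimension two, and its exponential map is a diffeomorphism.

Choose a chart around $x$. For $\eta\in(\Rr^2)^*$, let $f_\eta$ be the corresponding linear function, cut off away from $x$. Let $E(y,\eta)$ be the image of $1_y$ under the time-one flow of $X_{f_\eta}$. If $y$ is a zero of the Poisson tensor near $x$, then $E(y,\cdot)$ is, up to sign, the exponential map of the isotropy group. Thus $g=E(x,\eta)$ with $\eta\ne0$, and $E$ is a local diffeomorphism at $(x,\eta)$. It follows that $1_{x_k}=E(x_k,\eta_k)$ for large $k$, with $\eta_k\to\eta$.

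The orbit of $x_k$ under the Hamiltonian flow of $f_{\eta_k}$ is then periodic. It stays close to the fixed point $x$, so it lies on a straight line, a level set of $f_{\eta_k}$. A periodic orbit on a line is constant. Since $\eta_k\neq0$ and $\dim M=2$, the Poisson tensor must vanish at $x_k$. But then $E(x_k,\cdot)$ is injective, and $E(x_k,\eta_k)=1_{x_k}$ forces $\eta_k=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surfaces}]
The symplectic sphere is excluded by Hawkins' theorem \cite{Ha1}. Let $M$ be any other connected Poisson surface. Its leaves are points, or oriented surfaces different from $S^2$. They have $\pi_2=0$, so (\ref{eq:BS}) is vacuous.

Each fiber of $\Sigma$ is either a simply connected Lie group of dimension two or the universal cover of an open leaf. In both cases it is a plane with a complete Riemannian metric. Fujiwara and Papasoglu \cite{FP} proved that the geodesic metric spaces homeomorphic to $\Rr^2$ have asymptotic dimension at most three, uniformly. That is, they admit covers as in Lemma \ref{lem:asdim}, with $N=4$ and with $D$ depending only on $R$. So $\Sigma$ has property A. It is Hausdorff by Lemma \ref{lem:hausdorff}, and Theorem \ref{thm:main} applies with $I=(0,1]$.
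\end{proof}

\subsection{Poisson--Lie groups}
Suppose that $T^*M$ is the action algebroid of an action of a simply connected Lie group $G$ on $M$. Then $\Sigma=G\ltimes M$ is Hausdorff, and all its fibers are copies of $G$. Connected Lie groups have finite asymptotic dimension \cite{CG}, so the proof of Lemma \ref{lem:asdim}, carried out on $G$, shows that $\Sigma$ has property A. Since $\pi_2(G)=0$, all spheres with trivial monodromy are null-homotopic, and (\ref{eq:BS}) is vacuous.

This is the situation for a Poisson--Lie group whose dressing vector fields are complete, with $G$ the simply connected dual group \cite{LW}. We obtain:

\begin{corollary}
Every complete Poisson--Lie group has a second order quantization over $(0,1]$.
\end{corollary}

The statement concerns the underlying Poisson manifold. We make no claim about the coproduct.

\subsection{Proper symplectic groupoids}
Suppose that $\Sigma$ is Hausdorff and that $(\s,\t):\Sigma\to M\times M$ is proper. Given a compact $K\subset M$, let $\sigma\in C_c^\infty(M)$ be real and equal to $1$ near $K$. On each fiber, the single function $\s^*\sigma$ satisfies Definition \ref{def:A} for every $\eps$, with $\Delta=\s^{-1}(\supp\sigma)\cap\t^{-1}(\supp\sigma)$. So property A holds, and Corollary \ref{cor:spin} gives:

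\begin{corollary}
Every spin Poisson manifold whose source-simply connected symplectic groupoid is Hausdorff and proper has a second order quantization over a sequence $\hbar_k\to0$.
\end{corollary}

\end{document}
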